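# The exact change in the energy of the Dirac vacuum in the Heisenberg picture

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been argued [1], using second order perturbation theory for one potential in 1+1 dimensions, that an electric pulse can lower the energy of the Dirac vacuum. The quantity computed there is the sum of the energy changes of the negative energy modes. We evaluate this sum for general smooth pulses, at arbitrary coupling and in every dimension. In 1+1 dimensions it equals the energy of the created pairs minus an explicit quadratic functional of the electric field along light rays. The resulting lower bound is sharp, and arbitrarily weak pulses produce every negative value. In two or more space dimensions the sum diverges to $-\infty$, at an explicit rate, for every pulse of finite duration whose electric field is not spatially uniform. The negative term is the difference between two orders of summation. The normal ordered energy is always finite and non-negative.

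PACS Nos: 11.10.-z, 03.65.Pm

## 1. Introduction

The vacuum of a quantum field is normally taken to be its state of lowest energy. Solomon [1] has challenged this for a Dirac field of mass $m$ in 1+1 dimensions. Working in the Heisenberg picture in a periodic box of length $L$, he applied the potential

$$V(z,t)=4\cos(k_0z)\,\frac{\sin mt}{t},\qquad 0<k_0<m,\quad k_0\in\frac{2\pi}{L}\mathbb Z, \tag{1}$$

and added up the energy changes of the negative energy modes. To second order in the coupling $q$ he found $\Delta\xi_{vac}=-4\pi q^2k_0^2L$.

The same calculation had been made in hole theory [2,3]. In Ref. [3], which follows work of Coutinho et al. [4] on static potentials, the second order result is split into a pair term and a term from the lower edge of the filled band, and the edge term is evaluated for (1). Another second order example, with a non-periodic potential, is given in [5]. Arbitrarily negative energies were obtained in [6], but for massless fermions and an initial state containing an extra electron. As far as we know, the sum for a massive field has been evaluated only to second order, for special potentials, in one space dimension.

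In this paper we remove all three restrictions. Let $\Delta\xi(\Lambda)$ be the sum over the modes with energy between $-\Lambda$ and $0$. It will be shown that in $d$ space dimensions, for every real $q$,

$$\Delta\xi(\Lambda)=\xi_{pair}-\big(q^2K+o(1)\big)\Lambda^{d-1}\qquad(\Lambda\to\infty).$$

Here $\xi_{pair}\ge0$ is the energy of the created pairs, and $K\geq0$ is given by (5) below and does not depend on $q$ or $m$. For $d=1$ this is an exact formula for $\Delta\xi_{vac}$. We will also show that the bound $\Delta\xi_{vac}\ge-q^2K$ is sharp for $d=1$, and determine which pulses of finite duration have $K=0$ for $d\ge2$.

We use a periodic box of side $L$ and units with $\hbar=c=1$. The state vector is constant, and the field operator evolves by

$$i\partial_t\hat\psi=(H_0+W(t))\hat\psi,\qquad H_0=-i\alpha\cdot\nabla+m\beta,\qquad W=q(V-\alpha\cdot A), \tag{2}$$

where $m>0$ and $\alpha_j,\beta$ are $N\times N$ Dirac matrices. We take $N=2$ for $d=1$ and $N=4$ for $d=3$. The electric field is $\mathcal E=-\nabla V-\partial_tA$. We write $\langle y\rangle=1+|y|$.

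By a *pulse* we mean a smooth, real, spatially periodic potential $(V,A)$ each of whose components is a sum of

1. a function which, together with each of its derivatives, is $O(\langle t\rangle^{-2})$ uniformly in $x$, and
2. finitely many terms $\eta(t)e^{i(k\cdot x-\nu t)}$ with $|k|<|\nu|<2m$ and $\partial_t^l\eta=O(\langle t\rangle^{-1-l})$ for all $l\ge0$.

Every smooth periodic potential of *finite duration*, meaning one that vanishes for large $|t|$, is a pulse. So is (1), whose tails are of the second type with $\nu=\pm m$.

For a unit vector $\omega$ define

$$\chi_\omega(x)=q\int_{-\infty}^{\infty}(V-\omega\cdot A)(x+\omega t,t)\,dt,\qquad w(x,\omega)=\int_{-\infty}^{\infty}\omega\cdot\mathcal E(x+\omega t,t)\,dt. \tag{3}$$

These integrals and their $x$-derivatives converge uniformly in $x$ and $\omega$. For terms of the second type this follows from an integration by parts, since $|\omega\cdot k-\nu|\ge|\nu|-|k|>0$. The total time derivative of $\omega\cdot A(x+\omega t,t)$ integrates to zero, so

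$$\omega\cdot\nabla\chi_\omega=-q\,w. \tag{4}$$

The quantity $w$ is the work done on a unit charge moving along a light ray. We set

$$K=\frac{N}{4(2\pi)^d}\int_{|\omega|=1}d\omega\int_{box}w(x,\omega)^2\,dx. \tag{5}$$

For $d=1$ the integral over $\omega$ means the sum over $\omega=\pm1$.

## 2. The vacuum state

The momenta $p$ lie in the lattice $(2\pi/L)\mathbb Z^d$. At momentum $p$ the energies are $\pm E_p$, with $E_p=\sqrt{p^2+m^2}$. The corresponding projections are

$$P_\pm(p)=\frac12\Big(1\pm\frac{\alpha\cdot p+m\beta}{E_p}\Big), \tag{6}$$

each of rank $N/2$. We write $P_\pm$ for the spectral projections of $H_0$ which they define.

Choose an orthonormal basis of plane waves $\varphi_a$ with $H_0\varphi_a=\varepsilon_a\varphi_a$, and let $E_a=|\varepsilon_a|$. The notation $a\in\pm$ gives the sign of $\varepsilon_a$. Before the pulse the field operator is

$$\hat\psi^{(0)}(x,t)=\sum_a\hat c_a\varphi_a(x)e^{-i\varepsilon_at},\qquad\{\hat c_a,\hat c_b^\dagger\}=\delta_{ab},\quad\{\hat c_a,\hat c_b\}=0. \tag{7}$$

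The vacuum $|0\rangle$ is annihilated by $\hat c_a$ for $a\in+$ and by $\hat c_a^\dagger$ for $a\in-$.

## 3. The change in energy

Let $U(t_1,t_0)$ be the one-particle propagator of (2), and define

$$S(t_1,t_0)=e^{iH_0t_1}U(t_1,t_0)e^{-iH_0t_0},\qquad S=\lim_{t_1\to\infty,\ t_0\to-\infty}S(t_1,t_0). \tag{8}$$

Let $S(p',p)$ denote the $N\times N$ block of $S$ from momentum $p$ to momentum $p'$. Put $\omega_p=-p/|p|$, which is the direction of motion of a negative energy mode, and

$$\gamma_\omega(k)=L^{-d}\int e^{-i\chi_\omega(x)}e^{-ik\cdot x}dx .$$

It is shown in Appendices A–C that the limit (8) exists in operator norm, so that $S$ is unitary, and that for every $n$

$$|S(p+k,p)|\le C_n\langle k\rangle^{-n}, \tag{9}$$

$$|P_\pm(p+k)S(p+k,p)P_\mp(p)|\le C_n\langle k\rangle^{-n}\langle p\rangle^{-n}, \tag{10}$$

$$\big(S(p+k,p)-\gamma_{\omega_p}(k)\big)P_-(p)\to0\quad\text{as }|p|\to\infty\text{ with }k\text{ fixed}. \tag{11}$$

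The blocks of $S$ are entire functions of $q$, and (9) and (10) hold locally uniformly for complex $q$. Estimates of the type (10) go back to Ruijsenaars [7] and Palmer [8], and (11) is geometrical optics [9]. We give proofs because we need the slowly decaying tails of (1) and, in Section 5, uniformity in the length of the pulse.

Let $S_{ba}=\langle\varphi_b,S\varphi_a\rangle$ and $T_{ba}=|S_{ba}|^2$. Every row and every column of $T$ sums to one. The energy of mode $a$ changes by $\delta\varepsilon_a=\sum_b\varepsilon_b(T_{ba}-\delta_{ba})$. Therefore

$$\Delta\xi(\Lambda)=\sum_{a\in-,\ E_a\le\Lambda}\ \sum_b\varepsilon_b(T_{ba}-\delta_{ba}),\qquad\Delta\xi_{vac}=\lim_{\Lambda\to\infty}\Delta\xi(\Lambda). \tag{12}$$

This is Eq. (22) of [1], with the order of summation specified in [3].

After the pulse the field has the form (7) with $\hat c_b$ replaced by $\hat c_b^{out}=\sum_aS_{ba}\hat c_a$. Hence $\langle0|\hat c_b^{out\dagger}\hat c_b^{out}|0\rangle=\sum_{a\in-}T_{ba}$. The expectation of the Hamiltonian, normal ordered in the outgoing operators, is

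$$\xi_{pair}=\sum_b\sum_{a\in-}\varepsilon_b(T_{ba}-\delta_{ba})=\sum_{a\in-,\ b\in+}\big(E_bT_{ba}+E_aT_{ab}\big)\ge0. \tag{13}$$

By (10) this is finite and continuous in $q$. Note that (12) and (13) are the two iterated sums of one double series.

To compare them we need the conservation of charge,

$$J\equiv\sum_{a\in-,\ b\in+}(T_{ba}-T_{ab})=0. \tag{14}$$

To prove this, let $Q=P_-SP_-$ act on the negative energy subspace. By (10), $1-Q^\dagger Q$ and $1-QQ^\dagger$ are trace class, and $J$ is the difference of their traces. The non-zero eigenvalues of $Q^\dagger Q$ and $QQ^\dagger$ agree with multiplicity, so $J=\dim\ker Q-\dim\ker Q^\dagger$ is an integer. By (10) it is continuous in $q$, and it vanishes at $q=0$. This gives (14).

Now let $\mathsf B$ be the finite band of modes with $-\Lambda\le\varepsilon_a<0$. The column sums of $T$ allow us to replace $\varepsilon_b$ by $\varepsilon_b+\Lambda$ in (12). In the term containing $\delta_{ba}$ insert $1=\sum_bT_{ab}$. The terms with both indices in $\mathsf B$ cancel, leaving

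$$\Delta\xi(\Lambda)=\sum_{a\in\mathsf B,\ b\notin\mathsf B}\big[(\varepsilon_b+\Lambda)T_{ba}-(\varepsilon_a+\Lambda)T_{ab}\big]. \tag{15}$$

For $b\in+$ the bracket equals $E_bT_{ba}+E_aT_{ab}+\Lambda(T_{ba}-T_{ab})$. By (10), extending this part of the sum to all $a\in-$ changes it by $O(\Lambda^{-n})$ for every $n$. The extended sum is $\xi_{pair}+\Lambda J=\xi_{pair}$. The remaining modes $b$ lie below the band, and we obtain

$$\Delta\xi(\Lambda)=\xi_{pair}-\xi_{edge}(\Lambda)+O(\Lambda^{-n}), \tag{16}$$

$$\xi_{edge}(\Lambda)=\sum_{a\in\mathsf B,\ \varepsilon_b<-\Lambda}\big[(E_b-\Lambda)T_{ba}+(\Lambda-E_a)T_{ab}\big]\ge0. \tag{17}$$

This extends the second order decomposition of [3] to arbitrary coupling.

## 4. Calculating the change in energy

Let $T(p',p)$ be the squared Hilbert–Schmidt norm of $P_-(p')S(p',p)P_-(p)$, and define

$$F(s,y)=\begin{cases}\max(s+y,0),&s\le0,\\ \max(-s-y,0),&s>0.\end{cases}$$

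This function is at most $|y|$, vanishes for $|s|>|y|$, and is Lipschitz in $y$ with constant 1. Also $\int F(s,y)\,ds=y^2/2$. In both terms of (17) the weight is the distance of the final energy from the edge of the band. Therefore

$$\xi_{edge}(\Lambda)=\sum_k\sum_pT(p+k,p)\,F\big(E_p-\Lambda,\ E_{p+k}-E_p\big). \tag{18}$$

Since $|E_{p+k}-E_p|\le|k|$, only momenta with $|E_p-\Lambda|\le|k|$ contribute. For $\Lambda\ge1$ there are at most $C\Lambda^{d-1}\langle k\rangle^d$ of these. By (9), the $k$-th term of $\Lambda^{1-d}\xi_{edge}$ is then bounded by a summable function of $k$ which does not depend on $\Lambda$. So we may take the limit at fixed $k$.

At fixed $k$, as $|p|\to\infty$, we have $P_-(p+k)-P_-(p)\to0$. Together with (11) this gives

$$T(p+k,p)=\frac N2|\gamma_{\omega_p}(k)|^2+o(1),\qquad E_{p+k}-E_p=-\omega_p\cdot k+o(1). \tag{19}$$

The errors in (19) contribute $o(\Lambda^{d-1})$ to the sum over $p$. It remains to show that

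$$\Lambda^{1-d}\sum_p|\gamma_{\omega_p}(k)|^2F(E_p-\Lambda,-\omega_p\cdot k)\ \longrightarrow\ \Big(\frac L{2\pi}\Big)^d\int d\omega\,|\gamma_\omega(k)|^2\,\frac{(\omega\cdot k)^2}2. \tag{20}$$

For $d\ge2$ this follows from the equidistribution of lattice points proved in Appendix D.

For $d=1$ put $\kappa=2\pi/L$. Since $\Delta\xi(\Lambda)$ is constant between consecutive levels, it is enough to take $\Lambda^2=m^2+\kappa^2(r+\frac12)^2$ with integers $r\to\infty$. For each sign of $p$, the relevant values of $E_p-\Lambda$ tend to the numbers $\kappa(j+\frac12)$ with $j\in\mathbb Z$. For any integer $l$,

$$\sum_jF\big(\kappa(j+\tfrac12),\kappa l\big)=\kappa\sum_{j=0}^{|l|-1}(j+\tfrac12)=\frac L{2\pi}\,\frac{(\kappa l)^2}2,$$

which gives (20) along this sequence of cutoffs.

Now sum over $k$. By Parseval's identity and (4),

$$L^d\sum_k(\omega\cdot k)^2|\gamma_\omega(k)|^2=\int\big|\omega\cdot\nabla e^{-i\chi_\omega}\big|^2dx=q^2\int w^2dx. \tag{21}$$

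The exponential has dropped out, and this is why the edge term is exactly quadratic in $q$. We conclude that $\Lambda^{1-d}\xi_{edge}(\Lambda)\to q^2K$. Use this in (16) to obtain the main result.

**Result 1.** *For every pulse and every real $q$ the following holds. If $d=1$, the limit (12) exists and*

$$\Delta\xi_{vac}=\xi_{pair}-\frac{q^2}{4\pi}\sum_\pm\int_0^L\Big(\int_{-\infty}^\infty\mathcal E(z\pm t,t)\,dt\Big)^2dz. \tag{22}$$

*If $d\ge2$, then*

$$\Delta\xi(\Lambda)=-q^2K\Lambda^{d-1}+o(\Lambda^{d-1}). \tag{23}$$

In particular $\Delta\xi_{vac}\ge-q^2K$ for $d=1$. If the pulse has duration $\tau$, the Cauchy–Schwarz inequality then gives $\Delta\xi_{vac}\ge-(q^2\tau/2\pi)\iint\mathcal E^2\,dz\,dt$.

The sharp cutoff is not essential. If $h$ is $C^1$, non-increasing and compactly supported on $[0,\infty)$, with $h(0)=1$, then

$$\sum_{a\in-}h(E_a/\Lambda)\,\delta\varepsilon_a=-\int_0^\infty h'(s)\,\Delta\xi(s\Lambda)\,ds .$$

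Hence (22) is unchanged, and (23) is multiplied by the positive constant $-\int h'(s)s^{d-1}ds$.

The edge term has familiar relatives. The expression $\frac1{4\pi}\int\chi'^2dz$ is the energy that a phase $e^{-i\chi}$ gives to a massless chiral Fermi sea, and is fixed by the Schwinger term [10]. For $d=3$, the term $q^2K\Lambda^2$ has the form of the Landau damping loss in the hard dense loop approximation [11]. In both cases the bottom of the band acts as an inverted Fermi surface.

## 5. Applications

### 5.1 The potential of Ref. [1]

Consider (1) in any dimension, with $z$ one of the coordinates. Let $f(t)=\sin(mt)/t$. Since $\int f(t)e^{i\mu t}dt=\pi$ for $|\mu|<m$, we have $\chi_\omega=4\pi q\cos k_0z$ for every $\omega$. Thus $w=4\pi k_0\omega_z\sin k_0z$. This gives $K=4\pi k_0^2L$ for $d=1$ and $K=\frac43k_0^2L^3$ for $d=3$.

We next show that $S_{ba}=O(q^3)$ when $\varepsilon_a$ and $\varepsilon_b$ have opposite signs. By Appendix A, the Taylor coefficients of $S$ in $q$ are the limits of those of $S(\tau,-\tau)$. The first order term vanishes because $f=\frac12\int_{-m}^me^{i\nu t}d\nu$ and $|\varepsilon_b-\varepsilon_a|\ge2m$. The second order term is a finite linear combination, over intermediate modes $b'$, of

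$$I=\lim_{\tau\to\infty}\iint_{-\tau<s<t<\tau}f(t)e^{i\mu t}f(s)e^{i\mu's}\,ds\,dt,\qquad\mu=\varepsilon_b-\varepsilon_{b'},\quad\mu'=\varepsilon_{b'}-\varepsilon_a .$$

At least one of $|\mu|$ and $|\mu'|$ is $2m$ or larger. Suppose it is $|\mu'|$; in the other case integrate over $t$ first. Then

$$G(s)=\frac12\int_{-m}^m\frac{e^{i(\nu+\mu')s}}{i(\nu+\mu')}\,d\nu$$

is a primitive of $f(s)e^{i\mu's}$ and is $O(\langle s\rangle^{-1})$. The lower limit $s=-\tau$ contributes $O(\tau^{-1}\log\tau)$, so $I=\int f(t)e^{i\mu t}G(t)\,dt$. The factors $fe^{i\mu t}$ and $G$ are square integrable, with frequencies in $[\mu-m,\mu+m]$ and $[\mu'-m,\mu'+m]$. Since $|\mu+\mu'|\ge2m$, Plancherel's theorem gives $I=0$.

By Schwarz's lemma, (10) therefore holds with an extra factor $|q|^3$ for $|q|\le1$. Use this in (13) and apply Result 1.

**Result 2.** *For the potential (1) in 1+1 dimensions,*

$$\Delta\xi_{vac}=-4\pi q^2k_0^2L+\xi_{pair} \tag{24}$$

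*for all $q$, where $\xi_{pair}\ge0$, and $\xi_{pair}\le Cq^6$ for $|q|\le1$. In 3+1 dimensions, for all $q$,*

$$\Delta\xi(\Lambda)=-\tfrac43q^2k_0^2L^3\Lambda^2+o(\Lambda^2). \tag{25}$$

So the value found in [1] has no corrections of order $q^3$, $q^4$ or $q^5$, and it is a lower bound at every coupling. We do not determine the sign of (24) at large $q$.

### 5.2 Weak travelling waves in one space dimension

Fix $q\ne0$, a lattice momentum $k_0>0$, and a real smooth compactly supported function $\phi$ with $\int\phi=1$. Let

$$V(z,t)=\epsilon V_0\,\phi(\epsilon t)\cos k_0(z-t),\qquad A=0. \tag{26}$$

Then $\chi_{+1}=qV_0\cos k_0z$. By the Riemann–Lebesgue lemma, $\chi_{-1}$ and its derivative tend to zero as $\epsilon\to0$. Thus $K\to V_0^2k_0^2L/8\pi$. It is shown in Appendix B that $\xi_{pair}=O(\epsilon^2)$, uniformly for bounded $V_0$. Hence

$$\Delta\xi_{vac}\to-\frac{q^2V_0^2k_0^2L}{8\pi}\qquad(\epsilon\to0). \tag{27}$$

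Given $M>0$, choose $V_0$ so that this limit is below $-M$, and take $\epsilon$ small. By (22), $\Delta\xi_{vac}$ is continuous in $V_0$ and vanishes at $V_0=0$. So it equals $-M$ at some intermediate amplitude.

**Result 3.** *Let $d=1$ and $q\ne0$. For all $M,\delta>0$ there is a pulse of finite duration with*

$$\sup|V|+\sup|\mathcal E|<\delta,\qquad\xi_{pair}<\delta,\qquad\Delta\xi_{vac}=-M .$$

*In particular, the constant $1/4\pi$ in the lower bound following from (22) cannot be reduced.*

### 5.3 General pulses in higher dimensions

Let $d\ge2$ and let the pulse have finite duration. To find out when $K=0$ we use the standard Fourier argument for the light ray transform (compare [12]). The function

$$\tilde{\mathcal E}(k,\nu)=L^{-d}\iint\mathcal E(x,t)e^{-ik\cdot x+i\nu t}dx\,dt$$

is entire in $\nu$. The $k$-th Fourier coefficient of $w(\cdot,\omega)$ is $\omega\cdot\tilde{\mathcal E}(k,\omega\cdot k)$. If $K=0$, this vanishes for all $k$ and $\omega$.

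For $k\ne0$ and $0<|\nu|<|k|$, the unit vectors with $\omega\cdot k=\nu$ span $\mathbb R^d$. Hence $\tilde{\mathcal E}(k,\nu)=0$ for these $\nu$, and so for all $\nu$. Therefore $\mathcal E$ does not depend on $x$.

Conversely, suppose that $\mathcal E$ does not depend on $x$, and let $\theta=\int_{-\infty}^tV\,dt'$. The substitution $\psi=e^{-iq\theta}\psi'$ removes $V$ and replaces $A$ by $A+\nabla\theta=-\int_{-\infty}^t\mathcal E\,dt'$, which is uniform in space. After the pulse $\nabla\theta$ is uniform and $\theta$ is periodic, so $\theta$ is constant. Thus $S$ conserves momentum and $\xi_{edge}=0$.

**Result 4.** *Let $d\ge2$ and $q\ne0$, and let the pulse have finite duration. If the electric field is spatially uniform at all times, then $\Delta\xi_{vac}=\xi_{pair}\ge0$. In every other case $K>0$, and $\Delta\xi(\Lambda)\to-\infty$ at the rate (23).*

## 6. Conclusion

We have evaluated the sum of the energy changes of the negative energy modes without expanding in the coupling. In one space dimension it is given exactly by (22) and takes every negative value. In higher dimensions it is $-\infty$ for every pulse of finite duration with a non-uniform electric field. The negative sign found in [1] is therefore not an artifact of perturbation theory or of the potential (1).

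The calculation also shows what this sign means. The Shale–Stinespring theorem [13] states that $S$ is implemented by a unitary operator on Fock space if and only if $P_\pm SP_\mp$ are Hilbert–Schmidt. By (10) they are, so the final state is an ordinary Fock state, with normal ordered energy $\xi_{pair}\ge0$.

The probability of finding any particle in this state is at most $\xi_{pair}/m$. The pulses of Result 3 thus give final states which tend to the vacuum, both in norm up to a phase and in energy, while the mode sum stays at $-M$. That negative energy is released by electrons passing through the bottom of the truncated sea, and it persists as the bottom is lowered. It does not imply that the Fock space Hamiltonian has a state below the vacuum.

## Appendix A. Existence of $S$ and proof of (9)

For an operator $X$ with blocks $X(p',p)$, and integers $n,j\ge0$, define

$$\|X\|_{n,j}=\sum_k\langle k\rangle^n\sup_p\,\langle p\rangle^j|X(p+k,p)| .$$

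The operator norm is at most $\|X\|_{0,0}$. Multiplication on either side by $P_\pm$ or $e^{iH_0t}$ does not increase these norms. From $\langle k\rangle\le\langle k-l\rangle\langle l\rangle$ and $\langle p\rangle\le\langle p+l\rangle\langle l\rangle$ we get

$$\|XY\|_{n,j+j'}\le\|X\|_{n,j}\,\|Y\|_{n+j,j'}. \tag{A.1}$$

Let $\mathcal C(j,s)$ be the class of families $X(t)$ with smooth blocks such that $\|\partial_t^lX\|_{n,j}=O(\langle t\rangle^{-s})$ for all $n$ and $l$. By (A.1), both indices add under multiplication. Time integrals are taken block by block.

If $W\in\mathcal C(0,2)$, whether or not it is Hermitian, the Dyson series gives

$$\|S(t_1,t_0)\|_{n,0}\le\exp\int\|W\|_{n,0}\,dt. \tag{A.2}$$

It also shows that (8) converges in each norm $\|\cdot\|_{n,0}$.

For a general pulse write $W=W_1+W_2$. Here $W_1\in\mathcal C(0,2)$, and $W_2$ is a finite sum of terms $\eta(t)e^{i(k\cdot x-\nu t)}\Gamma$ with constant matrices $\Gamma$. To each such term assign the operator whose only non-zero blocks, at $(p+k,p)$, are

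$$\eta(t)e^{-i\nu t}\sum_{\lambda,\lambda'=\pm}\frac{P_{\lambda'}(p+k)\,\Gamma\,P_\lambda(p)}{\nu-\lambda'E_{p+k}+\lambda E_p}.$$

Let $B(t)$ be the sum of these operators. The denominators have modulus at least $\min(|\nu|-|k|,\,2m-|\nu|)>0$. Hence $B\in\mathcal C(0,1)$, and

$$i\dot B-[H_0,B]=W_2+W_3,$$

where $W_3\in\mathcal C(0,2)$ collects the terms containing $\dot\eta$. The substitution $\psi=e^B\psi'$ replaces $W$ by

$$W'=e^{-B}We^B-\int_0^1e^{-sB}(W_2+W_3)e^{sB}ds .$$

By (A.1), $e^{\pm sB}-1\in\mathcal C(0,1)$. So $W_2$ cancels up to terms in $\mathcal C(0,2)$, and $W'\in\mathcal C(0,2)$.

Since $\|B(t)\|_{n,0}\to0$ as $t\to\pm\infty$, the limit (8) exists in each norm $\|\cdot\|_{n,0}$ and equals the scattering operator of $W'$. This proves (9). It also shows that $\delta\varepsilon_a$ is the limit of the energy change over finite times.

All of these estimates are locally uniform in complex $q$. As $S(t_1,t_0)$ is entire in $q$, so is $S$, and the Taylor coefficients converge.

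## Appendix B. Proof of (10)

We decouple the two signs of the energy order by order, in the spirit of Langmann and Mickelsson [14]. By Appendix A we may assume $W\in\mathcal C(0,2)$. Put

$$D=|H_0|,\qquad W_{\lambda\lambda'}=P_\lambda WP_{\lambda'},\qquad U(t)=e^{-iH_0t}S(t,-\infty).$$

The operators $X=P_+UP_-$ and $Y=P_-UP_-$ satisfy

$$i\dot X=(D+W_{++})X+W_{+-}Y,\qquad i\dot Y=W_{-+}X+(-D+W_{--})Y .$$

For any $R=P_+RP_-\in\mathcal C(0,2)$, the combination $Z=X-RY$ obeys

$$i\dot Z=(D+W_{++}-RW_{-+})Z+\rho(R)Y,$$

$$\rho(R)=DR+RD+W_{+-}-i\dot R+W_{++}R-RW_{--}-RW_{-+}R .$$

In each norm $\|\cdot\|_{n,0}$ we have $Z\to0$ as $t\to-\infty$, and $e^{iDt}Z\to P_+SP_-$ as $t\to+\infty$. Write the equation for $e^{iDt}Z$ in integral form and iterate it. The iteration converges to $e^{iDt}Z$ in $\|\cdot\|_{n,0}$. Estimating its terms by (A.1) and (A.2) gives

$$\|P_+SP_-\|_{n,j}\le\exp\Big(\int(2+\|R\|_{n,0})\|W\|_{n+j,0}\,dt\Big)\int\|\rho(R)\|_{n,j}\,dt. \tag{B.1}$$

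It is therefore enough to find, for each $j$, an $R$ with $\rho(R)\in\mathcal C(j,2)$. For $j=0$ take $R=0$. Given such an $R$ for some $j$, define

$$R_1(p',p)=-\frac{\rho(R)(p',p)}{E_{p'}+E_p}.$$

Then $R_1\in\mathcal C(j+1,2)$ and $DR_1+R_1D=-\rho(R)$. Hence

$$\rho(R+R_1)=-i\dot R_1+W_{++}R_1-R_1W_{--}-R_1W_{-+}R-RW_{-+}R_1-R_1W_{-+}R_1,$$

which lies in $\mathcal C(j+1,2)$. This completes the induction. Exchanging $P_+$ with $P_-$ and $D$ with $-D$ treats $P_-SP_+$. This proves (10).

For the wave (26) we make a different choice of $R$. The only non-zero blocks of $W_{+-}$ are

$$W_{+-}(p+k,p)=\tfrac12qV_0\,\epsilon\phi(\epsilon t)\,e^{-ikt}P_+(p+k)P_-(p),\qquad k=\pm k_0 .$$

By (6), $P_+(p+k)P_-(p)=O(\langle p\rangle^{-1})$. Take

$$R(p+k,p)=-\frac{W_{+-}(p+k,p)}{E_{p+k}+E_p-k}.$$

Because $m>0$ we have $E_{p+k}+E_p>|k|$, so the denominator is at least a positive constant times $\langle p\rangle$. Thus $\|R\|_{n,2}=O(\epsilon)$.

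The first four terms of $\rho(R)$ cancel, apart from a term containing $\epsilon^2\phi'(\epsilon t)$. So $\|\rho(R)\|_{n,2}=O(\epsilon^2)$, while $\|W\|_{n,0}=O(\epsilon)$. All of these operators vanish outside a time interval of length $O(1/\epsilon)$.

Now (B.1) gives $\|P_+SP_-\|_{n,2}=O(\epsilon)$, and the same argument applies to $P_-SP_+$. Since $\sum_p\langle p\rangle^{-3}$ converges for $d=1$, Eq. (13) gives $\xi_{pair}=O(\epsilon^2)$.

## Appendix C. Proof of (11)

Let $e_p=L^{-d/2}e^{ip\cdot x}$ and $v=-p/E_p$, and let $u=P_-(p)u$ be a unit spinor. The Dirac algebra gives $P_-(p)\alpha P_-(p)=vP_-(p)$. With $\mathcal L=i\partial_t+i\alpha\cdot\nabla-W$, any smooth spinor $\zeta(x,t)$ satisfies

$$(i\partial_t-H_0-W)\,e^{iE_pt}e_p\zeta=e^{iE_pt}e_p\big(\mathcal L\zeta-2E_pP_+(p)\zeta\big). \tag{C.1}$$

Let $g$ solve the transport equation

$$i(\partial_t+v\cdot\nabla)g=q(V-v\cdot A)g .$$

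Then $P_-(p)\mathcal L(gu)=0$. For $\zeta=gu+\mathcal L(gu)/2E_p$, the bracket in (C.1) equals $\mathcal L^2(gu)/2E_p$.

For the initial data used below, the derivatives of $g$ are bounded on any fixed time interval, uniformly for $|v|\le1$. By Duhamel's formula and unitarity, $e^{iE_pt}e_pgu$ then differs by $O(1/E_p)$ in $L^2$ from the exact solution with the same initial value.

Apply this on $[-\tau,\tau]$ with $g=1$ at $t=-\tau$. Then

$$g(x,\tau)=e^{-i\chi_v^\tau(x-v\tau)},\qquad\chi_v^\tau(x)=q\int_{-\tau}^\tau(V-v\cdot A)(x+vt,t)\,dt .$$

Apply it again with $W=0$, going back from $t=\tau$ to $t=0$. The result is

$$\big\|S(\tau,-\tau)e_pu-e^{-i\chi_v^\tau}e_pu\big\|\le C_\tau/E_p .$$

Since $v-\omega_p\to0$ as $|p|\to\infty$, it follows that

$$\limsup_{|p|\to\infty}\ \sup_u\big\|Se_pu-e^{-i\chi_{\omega_p}}e_pu\big\|\le\|S-S(\tau,-\tau)\|+\sup_{x,\omega}|\chi_\omega-\chi_\omega^\tau| .$$

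The right side tends to zero as $\tau\to\infty$. Taking the component of momentum $p+k$ gives (11).

## Appendix D. Proof of (20) for $d\ge2$

Let $\Phi(\omega,s)$ be real, bounded, compactly supported, and continuous away from $s=0$. We show that

$$\Lambda^{1-d}\sum_{p\ne0}\Phi(\omega_p,E_p-\Lambda)\ \longrightarrow\ \Big(\frac L{2\pi}\Big)^d\iint\Phi\,d\omega\,ds. \tag{D.1}$$

Such a function lies between two smooth compactly supported functions whose integrals are arbitrarily close, so we may assume that $\Phi$ is smooth. We may then replace $E_p$ by $|p|$, since the two differ by $O(1/\Lambda)$ on the support. By Poisson summation the left side becomes

$$\Big(\frac L{2\pi}\Big)^d\sum_{\ell\in L\mathbb Z^d}\Lambda^{1-d}\int\Phi(\omega_p,|p|-\Lambda)\,e^{-i\ell\cdot p}\,dp .$$

The term $\ell=0$ tends to the right side of (D.1). The function $\Phi(\omega_p,|p|-\Lambda)$ has derivatives bounded uniformly for large $\Lambda$, and it is supported in a shell of volume $O(\Lambda^{d-1})$. Integration by parts therefore bounds the other terms by $C_n|\ell|^{-n}$, uniformly in $\Lambda$.

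In polar coordinates each of these terms is a constant times

$$\int ds\,(1+s/\Lambda)^{d-1}\int d\omega\,\Phi(\omega,s)\,e^{i(\Lambda+s)\ell\cdot\omega}.$$

This tends to zero by the Riemann–Lebesgue lemma, because for $d\ge2$ the variable $\ell\cdot\omega$ has an absolutely continuous distribution on the sphere. Dominated convergence proves (D.1). The choice $\Phi=|\gamma_\omega(k)|^2F(s,-\omega\cdot k)$ gives (20).
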